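\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_{2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\title{The extension problem for algebraically constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the dimensions in which one can decide whether an integer-valued function on a
semialgebraic set is the restriction of a sum of signs of polynomials. Bonnard-Dor\'{e} gave an
effective method up to dimension two. We prove a finite criterion in dimension three, and show that
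from dimension four on no algorithm working with real coefficients exists: in an explicit
one-parameter family, the extendable functions form a countable dense subset of the parameter
interval. Likewise, the local-global principle with respect to finite sets of orderings holds
exactly up to dimension three. Both parts use the specialization of constructible functions along
subvarieties of codimension two.
\end{abstract}

\section*{Introduction}
An algebraically constructible function on a real algebraic set $V\subset\R^{n}$ is a finite sum
\begin{equation}\label{sos}
\psi=\sgn f_{1}+\dots+\sgn f_{m}
\end{equation}
of signs of polynomials. McCrory and Parusi\'{n}ski \cite{MP} introduced these functions as the
integer combinations of Euler characteristics of the fibers of proper regular maps to $V$. The
description (\ref{sos}) is a theorem of Parusi\'{n}ski and Szafraniec \cite{PS} (compare also
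\cite{CK}). Bonnard \cite{Bo1} showed that such a function can be recognized, in any dimension, by
finitely many tests along the components of a normal crossing divisor.\\

The {\bf extension problem} is the same question for a function which is only partially given. Let
$S\subset V$ be semialgebraic, and let $\varphi:S\to\Z$ be constructible, i.e. with finitely many
level sets, all of them semialgebraic. We say that $\varphi$ \emph{extends} if it is the restriction
of a function (\ref{sos}). How can one decide this?

For $\varphi$ with values in $\{\pm1\}$ this amounts to separating two semialgebraic sets by a
polynomial, which Acquistapace, Andradas and Broglia proved to be decidable in every dimension
\cite{AAB}. The general question was raised by Bonnard-Dor\'{e} \cite{Bo2}. She gave an effective
method in three cases: $\varphi(S)\subset\{\pm1\}$, $S$ basic, and $\dim S\le2$. As far as we know,
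the remaining cases have been open since then. We use the following terminology:
\begin{itemize}
\item For irreducible $V$, the function $\varphi$ \emph{extends generically} on $V$ if it agrees with
a sum of signs at all points of $S$ outside a proper algebraic subset of $V$.
\item It \emph{extends finitely} on $V$ if, for every finite set of orderings of the function field
$\R(V)$ lying in $S$, some sum of signs agrees with $\varphi$ on this set. This is the local condition
in the sense of the theory of spaces of orderings \cite{ABR,Ma}. It implies generic extension if $S$
is basic \cite{BB}, and also for the separation problem \cite[Ch.IV]{ABR}.
\item An \emph{algorithm} may perform arithmetic operations and sign tests on the real coefficients
of its input, i.e. it is a machine in the sense of Blum, Shub and Smale \cite{BSS}.
\end{itemize}

Our main result is the following:
\begin{thm}\label{thm:main}
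Let $d$ be a non-negative integer.
\begin{enumerate}
\item There is an algorithm deciding the extension problem for all $(S,\varphi)$ with $\dim S\le d$
if and only if $d\le3$.
\item Finite extension implies generic extension on all irreducible $V$ with $\dim V\le d$ if and
only if $d\le3$.
\end{enumerate}
\end{thm}

It follows from two more precise results. For the first one, let
$\varphi^{(0)},\varphi^{(1)},\varphi^{(2)}$ be the first binary digits of $\varphi$, i.e. the
functions with values in $\{0,1\}$ such that
\[\varphi\equiv\varphi^{(0)}+2\varphi^{(1)}+4\varphi^{(2)} \pmod 8\;.\]
Suppose $V$ is irreducible of dimension three. A \emph{model} of $(V,S,\varphi)$ is a smooth
projective variety $X$ over $\R$ with a simple normal crossing divisor $D=\bigcup D_{i}$, such that:
\begin{itemize}
\item $X\setminus D$ is identified with a dense Zariski open subset of $V$;
\item $S\setminus D$ is a union of connected components of $X(\R)\setminus D$, on each of which
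$\varphi$ is constant;
\item every non-empty $D_{i}\cap D_{j}$ is irreducible over $\R$.
\end{itemize}
Models exist by resolution of singularities. The last condition is achieved by blowing up all triple
points of $D$ and then all double curves. A real point lying on exactly two of the $D_{i}$ is called
\emph{full} if its four local quadrants are contained in $S$. The \emph{parity} of a function at a
full point is the sum modulo $2$ of its values on these quadrants.

\begin{thm}\label{thm:three}
Let $V$ be irreducible of dimension $d\le3$. If $d=3$, choose any model. Then $\varphi$ extends
generically on $V$ if and only if the first $d$ of the following conditions hold:
\begin{itemize}
\item[(E0)] $\varphi^{(0)}$ is generically constant on $S$.
\item[(E1)] The sets $\{\varphi^{(1)}=0\}$ and $\{\varphi^{(1)}=1\}$ are generically separated by
the sign of a polynomial.
\item[(E2)] For all $i\ne j$, the parity of $\varphi^{(2)}$ is the same at all full points of
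$D_{i}\cap D_{j}$.
\end{itemize}
\end{thm}

So up to dimension three the digits of $\varphi$ can be tested separately, and on a single model. In
dimension four global obstructions appear:

\begin{thm}\label{thm:four}
\begin{enumerate}
\item There is an open semialgebraic set $S\subset\R^{4}$ with a locally constant function
$\varphi:S\to\{0,4\}$ which extends finitely, but not generically, on $\R^{4}$.
\item There is a semialgebraic family of four-dimensional sets $S_{\lambda}\subset\R^{6}$ and
functions $\varphi_{\lambda}:S_{\lambda}\to\{0,4\}$, for $\lambda>1$, such that
$\Lambda:=\{\lambda\;|\;\varphi_{\lambda}\mbox{ extends}\}$ is countable and dense in $(1,\infty)$.
\end{enumerate}
\end{thm}

This gives at once the negative half of theorem \ref{thm:main}. Indeed, suppose an algorithm decides
whether $\lambda\in\Lambda$. The inputs following one finite computation path form a semialgebraic
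set. Hence $(1,\infty)\setminus\Lambda$ is a countable union of semialgebraic sets. Each of them is
finite, because $\Lambda$ is dense. Then $(1,\infty)$ would be countable, which is absurd.\\

Both theorems are proved by specializing along a subvariety $Y$ of codimension two, that is, by
recording the values of a function on the four infinitesimal quadrants around $Y$. For a curve $Y$ the
only constraint on the digit $\varphi^{(2)}$ is a residue in $\F$, and this leads to (E2). For a
surface $Y$ the quadrants can be used to prescribe the signs of two rational functions $t_{1},t_{2}$
on $Y$ and of their product, on three different regions. This can force the existence of an
algebraic curve on $Y$ with given intersection numbers modulo $2$. In theorem \ref{thm:four}(2) such a
curve exists only if two elliptic curves are isogenous.

Related phenomena are known. G{\l}adki and Marshall \cite{GM} showed that the local-global principle
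fails for general positive primitive formulas over $\R(x,y)$, and the role of isogenies in the real
algebraic geometry of products of elliptic curves goes back to Bochnak and Kucharz \cite{BK}.\\

If the coefficients of the input are real algebraic numbers, our algorithm for $d\le3$ runs on an
ordinary Turing machine. For $d\ge4$ we do not decide whether some Turing machine handles this
restricted kind of input. By theorem \ref{thm:four}, such a machine would have to use more than the
ordered field structure of the coefficients.

\section{The specialization map for sums of signs}

Let $K$ be the function field of an irreducible real algebraic set $V$, and let $\Sper K$ be the
compact space of its orderings. A semialgebraic subset of $V$ defines an open and closed subset of
$\Sper K$, and a constructible function defines a continuous function on it. We denote these by the
same letters. Two such sets or functions agree generically exactly if they agree on $\Sper K$
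\cite[Ch.7]{BCR}.

For $f\in K^{*}$ put $[f]:=(1-\sgn f)/2\in\{0,1\}$. Unless stated otherwise we compute with these
functions in $\F$, so that $[fg]=[f]+[g]$ and $[-1]=1$. We call a finite sum of products $[f][g]$ a
\emph{quadratic function}. In particular every $[f]$ is quadratic.

\begin{lem}\label{lem:digits}
Let $\psi$ be a sum of signs of elements of $K^{*}$. Then $\psi^{(0)}$ is constant on $\Sper K$, one
has $\psi^{(1)}=[f]$ for some $f\in K^{*}$, and $\psi^{(2)}$ is quadratic.
\end{lem}

\begin{proof}
Write $\psi$ as in (\ref{sos}), let $\nu$ be the number of negative $f_{k}$, and put
$c=\lfloor m/2\rfloor$. Then $\psi=(m-2c)+2(c-\nu)$. So $\psi^{(0)}=m-2c$, and modulo $2$ one has
$\psi^{(1)}=c-\nu=[(-1)^{c}f_{1}\cdots f_{m}]$ and
\[\psi^{(2)}=\binom{c-\nu}{2}=\binom{c}{2}-(c-1)\nu+\sum_{k<l}[f_{k}][f_{l}]\;.\qedhere\]
\end{proof}

Let $v$ be a valuation of $K$, trivial on $\R$, with value group isomorphic to $\Z^{r}$ and residue
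field $k$. Choose $x_{1},\dots,x_{r}\in K^{*}$ whose values form a basis. By the Baer-Krull theorem
\cite[Ch.10]{BCR}, for $P\in\Sper k$ and $\xi\in\F^{r}$ there is a unique ordering $P_{\xi}$ of $K$
which is compatible with $v$, induces $P$, and satisfies $[x_{i}](P_{\xi})=\xi_{i}$. The
\emph{specialization} of a function $\psi$ on $\Sper K$ is
\[Sp_{v}\psi\,(P,\xi):=\psi(P_{\xi})\;.\]
For example, if an irreducible $Y\subset V$ of codimension $r$ is not contained in the singular locus,
then a regular system of parameters of ${\cal O}_{V,Y}$ defines such a valuation with $k=\R(Y)$. In
this case $Sp_{v}$ is a generic, real counterpart of Verdier's specialization to the normal cone
\cite{V}. For $r=1$ it is the passage to a wall used in \cite{AAB,Bo1}.

Write $f\in K^{*}$ as $x^{v(f)}$ times a unit with residue $\bar f$. Then
$[f](P_{\xi})=[\bar f](P)+\langle v(f),\xi\rangle$. This gives the following properties:
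\begin{itemize}
\item[(S1)] {\bf expansion:} If $\psi$ is a sum of signs, then
$Sp_{v}\psi\,(P,\xi)=\sum_{\eta\in\F^{r}}(-1)^{\langle\eta,\xi\rangle}\psi_{\eta}(P)$, where the
$\psi_{\eta}$ are sums of signs of elements of $k^{*}$.
\item[(S2)] {\bf residue:} If $r=2$ and $\beta=\sum[f_{l}][g_{l}]$ is quadratic, then
\[\res_{v}\beta:=\sum_{\xi}Sp_{v}\beta\,(P,\xi)=\sum_{l}\det\bigl(v(f_{l}),v(g_{l})\bigr)\;\in\;\F\]
does not depend on $P$.
\item[(S3)] {\bf neighborhoods:} Suppose $v$ has center $Y$, and the restriction of $P$ to $\R(Y)$
lies in an open semialgebraic subset $U$ of $V$. Then all $P_{\xi}$ lie in $U$.
\end{itemize}
For (S3), write $U$ as a finite union of basic open sets \cite[thm.2.7.2]{BCR}. A polynomial which is
strictly positive at $P$ is a unit for $v$, hence positive at each $P_{\xi}$.\\

As a first application, the extension problem reduces to finitely many generic problems.

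\begin{lem}\label{lem:generic}
\begin{enumerate}
\item $\varphi$ extends if and only if $\varphi|S\cap Y$ extends generically on every irreducible
algebraic subset $Y\subset V$.
\item Let $V$ be irreducible and suppose $\varphi$ extends generically on $V$. Let $Y\subset V$ be
irreducible and not contained in the singular locus. Assume that, outside a proper algebraic subset of
$Y$, each point of $S\cap Y$ is interior in $V$ to a level set of $\varphi$. Then $\varphi|S\cap Y$
extends generically on $Y$.
\end{enumerate}
In particular, for a locally constant function on an open subset of a nonsingular irreducible $V$,
extension and generic extension are equivalent.
\end{lem}

\begin{proof}
The condition in 1. is clearly necessary. For the converse we use Noetherian induction on $V$. Let $Y$
be an irreducible component, and let $\psi$ agree with $\varphi$ on $S\cap Y$ outside an algebraic set
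$Y'\subsetneq Y$. Let $V'$ be the union of $Y'$ and the other components, and let $\psi'$ extend
$\varphi|S\cap V'$. If $h\ge0$ is a polynomial with zero set $V'$, then
$\sgn(h)\psi+(1-\sgn h)\psi'$ extends $\varphi$.

For 2., let $\psi$ be a generic extension on $V$, and let $v$ be given by a regular system of
parameters along $Y$. Then $P\mapsto Sp_{v}\psi\,(P,0)$ is a sum of signs by (S1), and it agrees with
$\varphi$ on $S\cap Y$ by (S3).
\end{proof}

We also need some standard facts about orderings. A finite \emph{fan} is a non-empty finite subset
$F\subset\Sper K$ which is closed under products of three elements, viewed as characters of $K^{*}$.
It is an affine space over $\F$ on which every $[f]$ is affine. So a quadratic function has sum zero
over each fan with eight elements.
\begin{itemize}
\item[(F1)] {\bf trivialization} (Br\"{o}cker \cite{Br}): For each fan $F$ there is a valuation $v$,
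compatible with all orderings in $F$, such that $F$ induces at most two orderings on the residue
field.
\item[(F2)] {\bf Abhyankar's inequality} \cite{Ab}: For a valuation of $K$ which is trivial on $\R$,
the rational rank plus the transcendence degree of the residue field is at most $\dim V$. If equality
holds, the value group and the residue field extension are finitely generated.
\item[(F3)] {\bf representation} (Becker-Br\"{o}cker \cite{BB}, compare \cite[Ch.3]{Ma}): Let
$\Omega\subset\Sper K$ be the set of all orderings containing a given preordering. A continuous
function $\psi:\Omega\to\Z$ is a sum of signs of elements of $K^{*}$ if and only if
$\sum_{P\in F}\psi(P)\equiv0\pmod{|F|}$ for all finite fans $F\subset\Omega$.
\end{itemize}
By (F1), (F2) and the Baer-Krull theorem, a fan has at most $2^{\dim V}$ elements. So by (F3) every
constructible function divisible by $2^{\dim V}$ extends generically.\\

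Finally we use the following form of the {\bf Stone-Weierstrass} theorem. If $L$ is a line bundle on a
projective variety $X$ over $\R$, then every continuous section of $L$ over $X(\R)$ is a uniform limit
of rational sections which are regular at all real points. Indeed, $X(\R)$ lies in an affine open
subset, on which $L$ is generated by finitely many sections, and one approximates the coefficients.

\section{Extensions in dimension three}

The main step in the proof of theorem \ref{thm:three} is the following result.

\begin{prop}\label{prop:three}
Let $X$ be a smooth irreducible projective threefold over $\R$ with function field $K$, and let
$D=\bigcup D_{i}$ be a simple normal crossing divisor. Let $S$ be a non-empty union of connected
components of $X(\R)\setminus D$, and let $\chi:S\to\{0,1\}$ be locally constant. Suppose there are
$\epsilon_{ij}=\epsilon_{ji}\in\F$, for $i\ne j$, such that $\chi$ has parity $\epsilon_{ij}$ at every
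full point of $D_{i}\cap D_{j}$. Then the integer-valued function $4\chi$ extends generically.
\end{prop}

We call the $D_{i}$ \emph{walls}. For $x\in X(\R)$ let $J(x):=\{i\,|\,x\in D_{i}\}$, and let $x_{i}$
be a local equation of $D_{i}$. The signs $\xi_{i}=[x_{i}]$ identify the local orthants at $x$ with
$\F^{J(x)}$. Let $S_{x}$ be the set of orthants contained in $S$. A \emph{local solution} at $x$ is a
function on the orthants of the form
\begin{equation}\label{local}
q=\sum_{i<j}\epsilon_{ij}\,\xi_{i}\xi_{j}\;+\;\mbox{(an affine function)}
\end{equation}
which agrees with $\chi$ on $S_{x}$. It induces local solutions at all nearby points. For
$|J(x)|\le2$ a local solution exists, by the parity assumption and because every function on a proper
subset of $\F^{2}$ is the restriction of an affine one.

\begin{lem}\label{lem:blowup}
After blowing up some strata of $D$ and choosing the $\epsilon_{ij}$ for the new walls suitably, the
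assumption of proposition \ref{prop:three} still holds, and every real point has a local solution.
\end{lem}

\begin{proof}
At each real triple point $p$, extend $\chi|S_{p}$ to a function $q_{p}$ on $\F^{3}$ with total sum
zero, that is, to a polynomial of degree at most two. This is clearly possible if $S_{p}\ne\F^{3}$.
Otherwise the total sum of $\chi$ is the sum of two equal parities. Call $(p,\{i,j\})$, with
$i,j\in J(p)$, a \emph{defect} if the coefficient of $\xi_{i}\xi_{j}$ in $q_{p}$ differs from
$\epsilon_{ij}$. We show how to lower the number of defects.

Let $J(p)=\{1,2,3\}$ and let $(p,\{1,2\})$ be a defect. The coefficient of $\xi_{1}\xi_{2}$ is the sum
of $q_{p}$ over either face $\{\xi_{3}=0\}$, $\{\xi_{3}=1\}$. So neither face is contained in $S_{p}$,
and there are $\alpha_{1},\alpha_{2}\in\F$ and $n_{1},n_{2}\in\{1,2\}$ with
\begin{equation}\label{free}
(\alpha_{1},\alpha_{2},0)\notin S_{p}\;,\qquad(\alpha_{1}+n_{1},\alpha_{2}+n_{2},1)\notin S_{p}\;.
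\end{equation}
Blow up $p$. Then, for each $k\in\{1,2\}$ with $n_{k}=2$, blow up the intersection of the strict
transform of $D_{k}$ with the most recent exceptional divisor. The strict transform of
$D_{1}\cap D_{2}$ now meets the fiber over $p$ in a triple point $p'$ with local equations
$x_{1}/x_{3}^{n_{1}},\;x_{2}/x_{3}^{n_{2}},\;x_{3}$.

At any real point over $p$ one has $[x_{k}]=\mbox{const}+\sum_{a}\ord_{D_{a}}(x_{k})\,\xi_{a}$, the
sum running over the walls through this point. Hence $q_{p}$ pulls back to a polynomial of degree at
most two which extends $\chi$, and its coefficient of $\xi_{a}\xi_{b}$ depends only on the pair
$\{a,b\}$. If $D_{a}$ or $D_{b}$ is new, let $\epsilon_{ab}$ be this coefficient. Then the parity
assumption is preserved. Assign the pullback of $q_{p}$ to all real triple points over $p$. Each of
the three old pairs occurs at exactly one of them, with its old coefficient, so the number of defects
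is unchanged.

By (\ref{free}), both orthants at $p'$ with $(\xi_{1},\xi_{2})=(\alpha_{1},\alpha_{2})$ lie outside
$S$. So we may add $(\xi_{1}+\alpha_{1}+1)(\xi_{2}+\alpha_{2}+1)$ to $q_{p'}$. This removes one
defect and creates no other.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:three}]
By lemma \ref{lem:blowup} we can assume that local solutions exist everywhere. We extend $\chi$ a
little beyond the closure $\bar S\subset X(\R)$ and then apply (F3).\\

{\bf Step 1: a rational function for each wall.}
The set $\Gamma:=\{x\in X(\R)\,|\;|J(x)|\ge2\}$ is a compact graph. Its complement of the triple
points consists of finitely many open intervals and circles. In each of these choose a small,
relatively compact open segment $\sigma$, along which both walls have a single local equation. Let
$\Gamma_{0}$ be the complement in $\Gamma$ of all these segments. Each component of $\Gamma_{0}$ is a
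closed interval, or a star around one triple point. Propagating a local solution from one point of
the interval, or from the center of the star, we get local solutions $q_{x}$ for $x\in\Gamma_{0}$ such
that $q_{x}$ induces $q_{y}$ for all $y\in\Gamma_{0}$ near $x$.

Let $s_{i}$ be the canonical section of $L_{i}:={\cal O}_{X}(\sum_{j\ne i}\epsilon_{ij}D_{j})$, where
we regard $\epsilon_{ij}$ as an element of $\{0,1\}$. If $q$ is a local solution at $x\in D_{i}$, its
jump across $D_{i}$ has the form $c+\sum_{j\ne i}\epsilon_{ij}\xi_{j}$. For a local section $a$ of
$L_{i}$ with $a(x)\ne0$, the function $[a/s_{i}]$ has the same form near $x$, and its constant term
changes when $a$ is replaced by $-a$. So $q$ orients the real line $L_{i}(x)$: we call $a(x)$
\emph{positive for $q$} if $[a/s_{i}]$ equals the jump of $q$.

Let $T_{i}$ be the closure of the set of points with $J(x)=\{i\}$ at which both sides of $D_{i}$ lie
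in $S$. At a point of $T_{i}$ one value of the jump is prescribed by $\chi$, so all local solutions
give the same orientation. Together with the $q_{x}$ this defines a continuous orientation of $L_{i}$
over the compact set $T_{i}\cup(\Gamma_{0}\cap D_{i})$. By a partition of unity and Stone-Weierstrass,
there is a non-zero rational section $a_{i}$ of $L_{i}$ which is regular on $X(\R)$ and positive on
this set. Put $\tau_{i}:=a_{i}/s_{i}\in K^{*}$.\\

{\bf Step 2: local formulas.}
For $x\in\bar S$ choose the signs of the local equations so that the positive orthant lies in $S$, and
let $\chi_{0}$ be the value of $\chi$ on it. Along each segment $\sigma$ we keep the same equations.
For $i\in J(x)$, the function
\[g_{i}:=\tau_{i}\prod_{j\in J(x)\setminus\{i\}}x_{j}^{\epsilon_{ij}}\]
is a local equation of the divisor of $a_{i}$. Define the quadratic function
\begin{equation}\label{beta}
\beta_{x}:=\chi_{0}+\sum_{i\in J(x)}[x_{i}][g_{i}]
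+\sum_{i<j\;\in J(x)}\epsilon_{ij}[x_{i}][x_{j}]\;,
\end{equation}
with one exception. If $x$ lies in a segment $\sigma$, say with $J(x)=\{1,2\}$, and
$S_{x}=\{(0,0),(1,1)\}$, we add to (\ref{beta}) the term
\begin{equation}\label{corr}
[x_{1}+x_{2}]\bigl([g_{1}]+[g_{2}]+c\bigr)\;,\qquad c:=\chi_{0}+\chi(1,1)+\epsilon_{12}\;.
\end{equation}
We claim:
\begin{itemize}
\item[(a)] $\beta_{x}=\chi$ generically on $S$ near $x$.
\item[(b)] For all $y\in\bar S$ close enough to $x$, one has $\beta_{x}=\beta_{y}$ generically near $y$.
\end{itemize}

Call $x$ \emph{ordinary} if it has a local solution $q$ for which all $a_{i}(x)$, $i\in J(x)$, are
positive. Then the $g_{i}$ are units, and (\ref{beta}) equals $q$ near $x$, since both have the same
jumps and the same value on the positive orthant. The term (\ref{corr}), if present, vanishes near
$x$, because $q(1,1)=\chi(1,1)$. Nearby points of $\bar S$ are ordinary for the induced local
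solutions. This proves (a) and (b) for ordinary $x$.

By step 1 the following points are ordinary: those outside $D$, those in $\Gamma_{0}$, those on
exactly one wall with both sides in $S$, and those in a segment with at least three quadrants in $S$.
If $x$ lies on exactly one wall $D_{i}$ and only one side is in $S$, then
$\beta_{x}=\chi_{0}+[x_{i}][\tau_{i}]$, and (a), (b) are clear.

There remain the points $x\in\sigma$ with $|S_{x}|\le2$. Here (b) holds by definition for
$y\in\sigma$, and follows from (a) for $y\notin D$. So for (b) we only consider points $y\in\bar S$ on
exactly one wall. Up to exchanging the two walls there are two cases.
\begin{itemize}
\item $S_{x}\subset\{(0,0),(1,0)\}$. If $(1,0)\in S_{x}$, then $x\in T_{1}$, so that near $x$ the
function $[g_{1}]$ is the constant $\chi_{0}+\chi(1,0)$. This gives (a). Near $y\in D_{1}$ one has
$[x_{2}]=0$, and (\ref{beta}) reads $\chi_{0}+[x_{1}][\tau_{1}]=\beta_{y}$. Near $y\in D_{2}$ it reads
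$(\chi_{0}+[x_{1}][g_{1}])+[x_{2}][\tau_{2}]$. The bracket is constant near $y$ and equal to the value
of $\chi$ on the side $x_{2}>0$, so this is again $\beta_{y}$.
\item $S_{x}=\{(0,0),(1,1)\}$. On these two quadrants $[x_{1}+x_{2}]$ equals $0$ and $1$
respectively, and (a) follows from the choice of $c$. By symmetry let $y\in D_{1}$. Near $y$ one has
$[x_{1}+x_{2}]=[x_{2}]$. If $x_{2}(y)>0$, then $\beta_{x}=\chi_{0}+[x_{1}][\tau_{1}]$. If
$x_{2}(y)<0$, then
\[\beta_{x}=\chi(1,1)+([x_{1}]+1)([g_{1}]+\epsilon_{12})=\chi(1,1)+[-x_{1}][\tau_{1}]\;.\]
Both expressions are $\beta_{y}$.
\end{itemize}

{\bf Step 3: passing to a preordering.}
Let $\Omega\subset\Sper K$ be the set of orderings at which every element of $K$ that is generically
non-negative on $S$ is non-negative. It contains $S$. Each ordering $P$ defines a place
$\pi_{P}:K\to\R\cup\{\infty\}$, and hence a center $c(P)\in X(\R)$ which depends continuously on $P$.
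We claim:
\begin{equation}\label{place}
\mbox{for each }P\in\Omega\mbox{ there is an ordering }Q\in S\mbox{ with }\pi_{Q}=\pi_{P}\;.
\end{equation}
Otherwise, using a M\"{o}bius transformation, we find for each $Q\in S$ some $h\in K$ with
$\pi_{P}(h)=0$ and $\pi_{Q}(h)=\infty$. Finitely many of the sets $\{h^{2}>1\}$ cover the compact set
$S\subset\Sper K$. The corresponding element $\sum h^{2}-1$ is positive on $S$ and negative at $P$, a
contradiction.

In particular $c(P)\in\bar S$ for $P\in\Omega$, and we can define
\[\tilde\chi:\Omega\to\{0,1\}\;,\qquad\tilde\chi(P):=\beta_{c(P)}(P)\;.\]
This function extends $\chi$ by (a), and it is continuous by (b). Fans have at most eight elements.
So by (F3), applied to $4\tilde\chi$, it remains to show that $\tilde\chi$ has even sum over every
fan $F\subset\Omega$ with $|F|=8$.\\

{\bf Step 4: the fan condition.}
If all orderings in $F$ have the same center $x$, then $\tilde\chi=\beta_{x}$ on $F$, and the sum is
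even because $\beta_{x}$ is quadratic. Assume this is not the case, and choose $v$ as in (F1). Then
$F$ induces two different orderings on the residue field, and the center $Y$ of $v$ on $X$ has
positive dimension. Since $|F|=8$, the rational rank of $v$ is at least two. By (F2), the value group
is isomorphic to $\Z^{2}$, $Y$ is a curve, and the residue field is the function field of a smooth
projective curve $\tilde Y$ finite over $Y$. Moreover, $F$ consists of all lifts of two orderings of
$\R(\tilde Y)$. If $x',x''\in\bar S$ are the two centers, then (S2) gives
\begin{equation}\label{fansum}
\sum_{P\in F}\tilde\chi(P)=\res_{v}\beta_{x'}+\res_{v}\beta_{x''}\;.
\end{equation}

Let $P\in F$ have center $x$, and choose $Q$ as in (\ref{place}). Since $\pi_{Q}=\pi_{P}$, the
ordering $Q$ is compatible with $v$. It induces an ordering of $\R(\tilde Y)$, that is, a half-branch
of $\tilde Y(\R)$ ending over $x$. The image of this half-branch lies in $\bar S$, since otherwise
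(S3) would give $Q\in X(\R)\setminus\bar S$. Choose a point $\tilde y$ on the half-branch whose image
$y$ is close to $x$ and lies only on the walls which contain $Y$. The four lifts of a half-branch at
$\tilde y$ have center $y$. So (b) and (S2) imply $\res_{v}\beta_{x}=\res_{v}\beta_{y}$.

Put $J:=\{i\,|\,Y\subset D_{i}\}=J(y)$. If $J=\{1,2\}$, then $Y$ meets $\Gamma_{0}$, where $a_{1}$
and $a_{2}$ do not vanish. Hence $v(g_{1})=v(g_{2})=0$, and (\ref{corr}) has residue zero. So in all
cases
\[\res_{v}\beta_{y}=\sum_{i\in J}\det\bigl(v(x_{i}),v(g_{i})\bigr)
+\sum_{i<j\;\in J}\epsilon_{ij}\det\bigl(v(x_{i}),v(x_{j})\bigr)\;.\]
Here $x_{i}$ and $g_{i}$ are local equations, at the generic point of $Y$, of the fixed divisors
$D_{i}$ and $\mathrm{div}(a_{i})$. Therefore the right hand side depends only on $v$, and the two
terms in (\ref{fansum}) are equal.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:three}]
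Suppose $\psi$ is a generic extension. Then (E0) and (E1) follow from lemma \ref{lem:digits}. For
(E2), let $v$ be the valuation given by local equations of $D_{i}$ and $D_{j}$ at the generic point of
the irreducible curve $D_{i}\cap D_{j}$. At a full point, the four lifts of a half-branch of this
curve lie in the four quadrants. So the parity of $\varphi^{(2)}$ there is $\res_{v}\psi^{(2)}$, which
does not depend on the point by lemma \ref{lem:digits} and (S2).

Conversely, $\varphi$ is the sum of the $2^{k}\varphi^{(k)}$ for $k<d$ and a function divisible by
$2^{d}$. The latter extends generically by (F3). By (E0) the function $\varphi^{(0)}$ is generically
constant, and by (E1) one has generically $2\varphi^{(1)}=1-\sgn f$ for some $f$. Finally
$4\varphi^{(2)}$ extends generically by (E2) and proposition \ref{prop:three}.
\end{proof}

Let us now deduce the positive half of theorem \ref{thm:main}. We use two known results on separation.
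By Br\"{o}cker's separation theorem \cite[Ch.IV]{ABR}, two disjoint closed subsets of $\Sper K$ are
separated by the sign of an element of $K^{*}$ as soon as all their finite subsets are. By \cite{AAB},
generic separation of semialgebraic sets is decidable, through a recursion which resolves
singularities and passes to finitely many separation problems on the walls.

Suppose $\dim V\le3$ and $\varphi$ extends finitely. The proof of the necessity of (E0) compares two
orderings at a time, and that of (E2) eight. Condition (E1) follows from lemma \ref{lem:digits} and
Br\"{o}cker's theorem. So $\varphi$ extends generically.

For the algorithm, let $\dim S\le3$ and replace $V$ by the Zariski closure of $S$. Test the conditions
of theorem \ref{thm:three} on each irreducible component $V_{k}$. If one of them fails, $\varphi$ does
not extend. Otherwise let $V'$ be the Zariski closure of the union, over all $k$, of the singular locus
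of $V_{k}$ and the boundaries in $V_{k}$ of the level sets of $\varphi|S\cap V_{k}$. Then
$\dim V'<\dim V$, and by lemma \ref{lem:generic} the function $\varphi$ extends if and only if
$\varphi|S\cap V'$ does. Repeat with this function.

Besides \cite{AAB}, this only uses irreducible decomposition, constructive resolution of singularities
\cite{BM} and semialgebraic cell decomposition \cite{BPR}. All of these are computations in the real
closure of the field generated by the input. They can be carried out by arithmetic operations and sign
tests on the input, using Thom encodings \cite{BPR}.

\section{Obstructions in dimension four}

Let $Z$ be a nonsingular irreducible real algebraic surface in some $\R^{n}$. Let
$A_{1},A_{2},A_{3},B\subset Z$ be non-empty bounded open semialgebraic sets with
\begin{equation}\label{disjoint}
\bar A_{1}\cap\bar A_{2}\cap\bar A_{3}=\emptyset\qquad\mbox{and}\qquad
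\bar B\cap\bar A_{k}=\emptyset\quad(k=1,2,3)\;.
\end{equation}
In $\R^{2}$, with coordinates $u_{1},u_{2}$, let $Q_{0},Q_{1},Q_{2},Q_{3}$ be the open quadrants with
signs $(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$. On $V:=Z\times\R^{2}$ we consider
\begin{equation}\label{example}
S:=(Z\times Q_{0})\;\cup\;\bigcup_{k=1}^{3}\,(A_{k}\cup B)\times Q_{k}\;,\qquad
\varphi:=4\cdot1_{B\times Q_{3}}\;.
\end{equation}

\begin{prop}\label{prop:four}
The function $\varphi$ in (\ref{example}) always extends finitely on $V$. It extends, or equivalently
extends generically on $V$, if and only if there are $t_{1},t_{2}\in\R(Z)^{*}$ such that generically
\begin{equation}\label{signs}
t_{1}>0\mbox{ on }A_{1}\cup B\;,\qquad t_{2}>0\mbox{ on }A_{2}\cup B\;,\qquad
t_{1}t_{2}<0\mbox{ on }A_{3}\;.
\end{equation}
\end{prop}

\begin{proof}
Extension and generic extension are equivalent by lemma \ref{lem:generic}. Given $t_{1},t_{2}$,
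consider the following function, computed in $\Z$:
\begin{equation}\label{psi}
4\bigl([u_{1}][u_{2}]-[u_{1}][t_{1}]-[u_{2}][t_{2}]\bigr)\;.
\end{equation}
It is a sum of signs, since $4[f][g]=(1-\sgn f)(1-\sgn g)$. Its values over $Q_{0},\dots,Q_{3}$ are
$0$, $-4[t_{1}]$, $-4[t_{2}]$ and $4(1-[t_{1}]-[t_{2}])$. So it agrees with $\varphi$ at every
ordering in $S$ whose restriction to $\R(Z)$ satisfies (\ref{signs}). This proves the ``if'' part.

Finitely many orderings of $\R(Z)$ lying in $A_{1}\cup A_{2}\cup A_{3}\cup B$ have finitely many
centers in $Z$. By (\ref{disjoint}), at each center the conditions (\ref{signs}) coming from the sets
whose closure contains it can be met by two non-zero numbers. Interpolate these numbers by polynomials
$t_{1},t_{2}$. Then (\ref{psi}) shows that $\varphi$ extends finitely.

Now let $\psi$ be a generic extension of $\varphi$. Specialize along $Z\times\{0\}$, with parameters
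$u_{1},u_{2}$. By (S1) we get sums of signs $\psi_{\eta}$ on $Z$. With
$\alpha_{1}:=\psi_{10}+\psi_{11}$ and $\alpha_{2}:=\psi_{01}+\psi_{11}$ one has
\begin{align*}
\psi(P_{00})-\psi(P_{10})&=2\alpha_{1}(P)\;,\\
\psi(P_{00})-\psi(P_{01})&=2\alpha_{2}(P)\;,\\
\psi(P_{00})-\psi(P_{11})&=2\alpha_{1}(P)+2\alpha_{2}(P)-4\psi_{11}(P)\;.
\end{align*}
For $k=1,2$ the function $\alpha_{k}$ vanishes on $A_{k}\cup B$. By lemma \ref{lem:digits} it is
therefore even everywhere, and $\alpha_{k}\equiv2[t_{k}]\pmod 4$ for some $t_{k}$ which is positive on
$A_{k}\cup B$. The third difference is then congruent to $4([t_{1}t_{2}]+\kappa)$ modulo $8$, where
$\kappa$ is the constant parity of $\psi_{11}$. On $B$ this difference is $-4$, so $\kappa=1$. On
$A_{3}$ it is $0$, so $t_{1}t_{2}<0$ there.
\end{proof}

The conditions (\ref{signs}) have a homological meaning. Let $\bar Z$ be a smooth projective
completion of $Z$, and let $t_{1},t_{2}$ satisfy (\ref{signs}). Denote by $\Delta$ the sum of the
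prime divisors of $\bar Z$ along which both $t_{1}$ and $t_{2}$ have odd order. Call a smooth circle
$\gamma\subset Z$ \emph{general} if it meets the curve of all zeros and poles of $t_{1},t_{2}$ only at
nonsingular points, and transversally. A \emph{triangular cover} of a circle is a cover by three open
arcs $O_{1},O_{2},O_{3}$, any two of which meet in a non-empty arc, whose closures have no common
point.

\begin{lem}\label{lem:odd}
Let $\gamma$ be a general circle. If $\gamma\subset B$, then $\gamma\cap\Delta$ is empty. If $\gamma$
has a triangular cover with $O_{k}\subset A_{k}$, then $\gamma\cap\Delta$ has an odd number of points.
\end{lem}

\begin{proof}
The points of $\gamma\cap\Delta$ are those at which both $t_{1}|\gamma$ and $t_{2}|\gamma$ change
sign. There are none in $B$, $O_{1}$ or $O_{2}$. On $O_{3}$ one has $t_{1}t_{2}<0$, so there they are
exactly the sign changes of $t_{1}$. But $t_{1}$ is positive on the end $O_{3}\cap O_{1}$ of this arc,
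and negative on the other end $O_{3}\cap O_{2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:four}]
1. Take $Z=\R^{2}$ and $B=\{|z|<1/2\}$. Let the $A_{k}$ be the sectors of the annulus $\{1<|z|<2\}$
over a triangular cover of the unit circle. By proposition \ref{prop:four}, $\varphi$ extends
finitely. If it extended generically, then by lemma \ref{lem:odd} almost every circle $|z|=r$, with
$1<r<2$, would cross $\Delta$ an odd number of times. This is impossible, since a reduced polynomial
equation of $\Delta$ in the affine plane changes sign at each crossing.\\

2. For $\lambda>1$ let $E_{\lambda}$ be the projective elliptic curve $y^{2}=x(x-1)(x-\lambda)$. Its
real locus consists of the identity component and the oval $O$ over $0\le x\le1$. On $O$ we use the
triangular cover
\begin{gather*}
O_{1}=\{x<1/2\}\;,\qquad O_{2}=\{x>1/3,\;y>0\}\cup\{x>2/3\}\;,\\
O_{3}=\{x>1/3,\;y<0\}\cup\{x>2/3\}\;.
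\end{gather*}
Fix a small open arc $I$ on the oval of $E_{2}$, and a bounded open arc $I'$ on the identity component
of $E_{2}$. Let $\bar Z=E_{\lambda}\times E_{2}$, let $Z\subset\R^{4}$ be its real affine part, and put
\[A_{k}:=O_{k}\times I\;,\qquad B:=O\times I'\;.\]
Then (\ref{example}) defines a semialgebraic family $(S_{\lambda},\varphi_{\lambda})$ in $\R^{6}$.

\emph{The set $\Lambda$ is countable.} Suppose $\varphi_{\lambda}$ extends, and choose
$t_{1},t_{2},\Delta$ as above. Write $\Delta_{p}$ for the divisor class cut out by $\Delta$ on
$E_{\lambda}\times\{p\}$. For almost all $p\in I$ and $p'\in I'$, the circles $O\times\{p\}$ and
$O\times\{p'\}$ are general. By lemma \ref{lem:odd}, the class $\Delta_{p}-\Delta_{p'}$ is represented
by a real divisor with an odd number of points on $O$. A real rational function changes sign an even
number of times along $O$, so this class is not zero. Hence the morphism
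\[E_{2}\to\mathrm{Pic}^{0}(E_{\lambda})\;;\qquad z\mapsto\Delta_{z}-\Delta_{p'}\]
is not constant, and $E_{\lambda}$ is isogenous to $E_{2}$ over $\C$. This happens for only countably
many $\lambda$.

\emph{The set $\Lambda$ is dense.} Compatibly with complex conjugation one has
$E_{\lambda}(\C)\simeq\C/(\Z+i\omega(\lambda)\Z)$, where the period ratio $\omega(\lambda)>0$ is a
non-constant real analytic function. The oval corresponds to $\mathrm{Im}\,z=\omega(\lambda)/2$. The
$\lambda$ for which $m\,\omega(2)=n\,\omega(\lambda)$, for some odd positive integers $m,n$, are
therefore dense. Fix such a $\lambda$. Multiplication by $m$ induces a real isogeny
$E_{2}\to E_{\lambda}$, which maps the oval to the oval and the identity component to the identity
component. Let $L$ be the line bundle on $\bar Z$ associated with its graph. The graph meets
$O\times\{p\}$ once and transversally for $p\in\bar I$, and it does not meet $\bar B$. So $L$ is
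non-orientable over the closed annulus $O\times\bar I$, and trivial over $\bar B$.

Choose points $o_{k}\in O_{k}$ outside the closures of the other two arcs. Over $O\times\bar I$ the
bundle $L$ has continuous sections $f_{1},f_{2},f_{3}$ such that $f_{k}$ vanishes exactly on
$\{o_{k}\}\times\bar I$ and changes sign there. Replacing $f_{1}$ or $f_{2}$ by its negative if
necessary, we get $f_{2}/f_{3}>0$ on $\bar A_{1}$ and $f_{1}/f_{3}>0$ on $\bar A_{2}$. Passing along
$O_{1}$ from $O_{1}\cap O_{2}$ to $O_{1}\cap O_{3}$ one crosses $o_{1}$. So $f_{1}/f_{3}<0$ on
$A_{1}\cap A_{3}$, and hence $f_{2}/f_{1}<0$ on all of $\bar A_{3}$. Over $\bar B$ let
$f_{1}=f_{2}=f_{3}$ be a section without zeros.

Extend the $f_{k}$ continuously to $\bar Z(\R)$, and approximate them by rational sections using
Stone-Weierstrass. The above inequalities concern non-vanishing sections on compact sets, so they are
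preserved. Then $t_{1}:=f_{2}/f_{3}$ and $t_{2}:=f_{1}/f_{3}$ satisfy (\ref{signs}), and
$\lambda\in\Lambda$ by proposition \ref{prop:four}.
\end{proof}

\begin{rem}
The derivation of (\ref{signs}) only uses the values of $\psi$ modulo $8$. So in dimension four there
is no algorithm even for generic extension modulo $8$. Generic extension modulo $4$, on the other
hand, is equivalent to (E0) and (E1) by lemma \ref{lem:digits}, and is therefore decidable in every
dimension by \cite{AAB}.
\end{rem}

\end{document}
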